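\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Wh}{\mathcal{W}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hL}{\widehat{L}}
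\newcommand{\hT}{\widehat{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rb}{\overline{\rho}}

\begin{document}

\title[Congruences and reducible representations]{Congruences with Non-Lifts and the Automorphy of Reducible Galois Representations over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F33, 11F80; Secondary 11F70, 11R39}

\begin{abstract}
Let $G$ be a split reductive group over a global function field and let $\ell$ be any prime other than the characteristic. We prove that every generic cusp form or Eisenstein series on $G$ with $\ell$-integral eigenvalues is congruent modulo $\ell$ to a generic cusp form whose Galois representation is Zariski dense in the dual group. We deduce the automorphy conjecture of Fakhruddin, Khare and Patrikis for all mod $\ell$ representations with values in a maximal torus. This includes the trivial representation, which they posed as an open case. The congruence comes from comparing the integrality of a Whittaker Poincar\'e series with the denominators in its spectral expansion.
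\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a global function field of characteristic $p$, let $G$ be a split connected reductive group with dual group $\hG$, and let $\ell\neq p$ be a prime. In analogy with Serre's conjecture, Fakhruddin, Khare and Patrikis predict that every continuous $\rb:\Gal(F^{s}/F)\to\hG(\overline{\F}_\ell)$, irreducible or not, is the reduction of a Zariski dense representation attached to a cusp form on $G$ (\cite{FKP}, Conjecture D). They single out the trivial representation, which their methods do not reach even for $\GL_2$. We prove the conjecture for the trivial representation, and for every $\rb$ with values in a maximal torus, with no restriction on $G$, $F$ or $\ell\neq p$. More generally, a semisimple $\rb$ satisfies the conjecture for $G$ as soon as it satisfies it, with a generic cusp form, for some Levi subgroup. This is Theorem \ref{thm:final}. It rests on Theorem \ref{thm:congruence}, which says that every generic Eisenstein series or functorial lift with integral eigenvalues is congruent to a cusp form whose parameter lies in no proper algebraic subgroup of $\hG$.

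The earlier approach to such questions, due to Hamblen and Ramakrishna (\cite{HR}) and developed in \cite{FKP}, is to lift $\rb$ by Galois cohomology and then to prove that the lift is automorphic. The lifting theorem of \cite{FKP} requires $\ell$ to be large and puts conditions on the image of $\rb$. Automorphy over $F$ is obtained there for $\GL_n$, from the work of L.~Lafforgue (\cite{LL}). For recent progress on lifting $\GL_n$-valued representations see \cite{Sca}, \cite{Lift1} and \cite{Lift2}. For general semisimple $G$, B\"ockle, Harris, Khare and Thorne (\cite{BHKT}) prove that unramified Zariski dense representations become automorphic over a finite extension of $F$. We work on the automorphic side and over $F$ itself, and we use no deformation theory.

Several classical devices enter the proof. The first is to expand an integral automorphic form spectrally, remove unwanted lifts by a Hecke operator, and read off a congruence from a denominator, as Brown does for Saito--Kurokawa lifts (\cite{Bro}). The second is level raising (\cite{Rib}; see \cite{Sor} for groups compact at infinity), in the quantitative form in which an adjoint Euler factor measures the new congruences (\cite{Wil}, Chapter 2). The third is to introduce characters of $\ell$-power order at auxiliary places (\cite{Car}, \cite{TW}). Our integral form is a Whittaker Poincar\'e series. Poincar\'e series are used to construct generic cusp forms in \cite{KLS} and \cite{GLo}, where cuspidality comes from a supercuspidal local component. We impose no such component.

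The argument runs as follows. We first change the given form within its congruence class so that an inertia element acts by a very regular element of the dual torus. The monodromy group is then described by a root subsystem $\Psi$, and we choose a form for which $\Psi$ is maximal. Next we raise the level at a place $v$ whose Frobenius is $\ell$-adically close to the identity. The new forms with the same $\Psi$ can be removed by a Hecke operator, at the cost of the Euler factors at $v$ indexed by $\Psi$. If $\Psi$ is not the whole root system, the denominator in the spectral expansion exceeds this cost, which is a contradiction. Finally, an argument from invariant theory passes from Hecke eigenvalues to the residual representation itself.

We do not treat non-semisimple $\rb$, we do not prove the automorphy of irreducible $\rb$, and we do not bound the level of the cusp forms produced.

\section{Notation and definitions}

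Let $\F_q$ be the constant field of $F$ and $\A$ the ring of adeles. A place $w$ has local ring $\OO_w$ and residue field $k_w$ of order $q_w=q^{\deg w}$. Put $\Gamma=\Gal(F^s/F)$, with degree map $\deg:\Gamma\to\widehat{\Z}$ and Weil group $W_F$. Frobenius elements and class field theory are normalized compatibly with the Satake isomorphism, and $\deg\Frob_w=\deg w$.

We fix an identification $\overline{\Q}_\ell=\C$. Write $|\cdot|$ for the complex absolute value, $\ord$ for the $\ell$-adic valuation with $\ord\ell=1$, and $\Lambda$ for its valuation ring, with maximal ideal $\lambda$. The letter $\OO$ denotes the ring of integers of a finite extension of $\Q_\ell$, enlarged as needed.

Let $TU$ be a Borel subgroup of $G$ over $\F_q$ with $T$ split. Let $\hT\subset\hG$ be the dual groups over $\Z$, with Lie algebras $\ft\subset\fg$ over $\C$, roots $\Phi$ and Weyl group $W$. We assume $\Phi\neq\emptyset$. The ring $R=\Z[\hT]^W$ is spanned by characters of Weyl modules, and we view its elements as class functions on $\hG$. For a complex torus $Z$ we write $Z^1$ for its maximal compact subgroup, $dt$ for the Haar probability measure on $Z^1$, and $t^*=\overline{t}^{\,-1}$.

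Fix a generic character $\psi$ of $U(F)\backslash U(\A)$, that is, a product of non-trivial additive characters of the simple root coordinates. Put
\[
\Wh(\varphi)=\int_{U(F)\backslash U(\A)}\varphi(\mathbf n)\psi^{-1}(\mathbf n)\,d\mathbf n,
\]
with total mass $1$. A \emph{level} is a compact open subgroup $K=\prod K_w$ of $G(\A)$. Given $K$, we let $S$ be a finite set of places outside of which $K_w=G(\OO_w)$ and $\psi_w$ is unramified. We write $K^v=\prod_{w\neq v}K_w$. The spherical Hecke algebra at $w$ over $\Lambda$ is $\T_w\cong R\otimes\Lambda$, and $\T^S=\bigotimes_{w\notin S}\T_w$. Finally, $I_w\subset G(\OO_w)$ is the standard Iwahori subgroup and $I_w^+$ its pro-$p$ radical.

\section{The Langlands parametrization}

We recall the results on Galois representations that we need and set up a language for systems of eigenvalues.

\begin{theorem}\label{thm:param} (\cite{VL}; \cite{GL}, Th\'eor\`eme 0.1)
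Let $L$ be a standard Levi subgroup of $G$ and $\tau$ a cuspidal representation of $L(\A)$ with central character of finite order. There is a continuous $\rho_\tau:\Gamma\to\hL(\OO)$ with reductive Zariski closure which is unramified, and matches the Satake parameter of $\tau$, wherever $\tau$ is unramified. If $\tau_w$ is a subquotient of the normalized principal series of a character of $T(F_w)$, then the semisimplification of $\rho_\tau|_{W_{F_w}}$ is conjugate to the parameter of that character.
\end{theorem}

\begin{theorem}\label{thm:weights} (\cite{LL}, Th\'eor\`eme VII.6; \cite{Del}, 1.3.4)
For each irreducible $\ell$-adic representation of $W_F$ that is unramified almost everywhere, there is a real number $a$ such that at every unramified place $w$ the eigenvalues of $\Frob_w$ have absolute value $q_w^{a/2}$.
\end{theorem}

\subsection{Families and points}

A \emph{family} is a pair $\xi=(M,\pi)$, where $M$ is a standard Levi subgroup and $\pi$ is an irreducible summand of the discrete spectrum of $M$ with unitary central character. Let $Z_\xi\subset\hT$ be the connected center of $\hM$. Each $t\in Z_\xi(\C)$ defines an unramified twist $\pi_t$ and a normalized induced representation $I(\xi,t)$ of $G(\A)$, which is unitary for $t\in Z_\xi^1$. We call $x=(\xi,t)$ a \emph{point} of $\xi$. If $\pi_w$ is unramified, the Satake parameter of $x$ has the form $s_w(x)=s_wt^{\deg w}$ with $s_w\in\hT(\C)$. We write $h(x)$ for the eigenvalue of $h\in\T^S$ at $x$.

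Choose a member $\tau_{t_0}$ of the cuspidal support of $\pi$, on a Levi subgroup $L\subset M$, such that $\tau$ has central character of finite order and is unramified wherever $\pi$ is. Set
\[
\rho_x=\rho_\tau\cdot(t_0t)^{\deg}:W_F\to\hM(\C)\subset\hG(\C).
\]
Its Zariski closure is reductive, and its restriction to $\ker(\deg)$ does not depend on $t$.

Suppose $I(\xi,t)$ has a non-zero vector on which $I_w$ acts through a character $\chi$ of $T(k_w)$. By \cite{MP} its supercuspidal support at $w$ is a character of $T(F_w)$ extending $\chi$. Theorem \ref{thm:param} then gives the following.

\begin{corollary}\label{cor:local}
In this situation the semisimplification of $\rho_x|_{W_{F_w}}$ is conjugate into $\hT$, with restriction to inertia given by $\chi$. If $\chi=1$, then inertia acts unipotently.
\end{corollary}

When $\chi=1$ we again write $s_w(x)$ for the image of Frobenius in the semisimplification.

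The point $x$ is \emph{integral} if $t_0t\in\hT(\Lambda)$. Equivalently, $s_w(x)\in\hT(\Lambda)$ for one, and hence every, unramified $w$. In this case $\rho_x$ extends continuously to $\Gamma$ and has a semisimplified reduction $\rb_x$, well defined up to conjugacy (\cite{BHKT}, \S4).

If $\xi$ has an integral point $t_1$, then its integral points form the coset $t_1Z_\xi(\Lambda)$. We let $B_\xi\subset\C[Z_\xi]$ be the $\Lambda$-span of the monomials in $t/t_1$. Eigenvalues give a map $\T^S\to B_\xi$, and $B_\xi$ is already finite over any single $\T_w$. By orthogonality of characters, for $k\in\C[Z_\xi]$ we have
\begin{equation}\label{eq:dual}
k\in B_\xi\iff\int_{Z_\xi^1}kb\,dt\in\Lambda\ \text{ for all }b\in B_\xi .
\end{equation}

\subsection{Congruence classes}

Two integral points $x,x'$ are \emph{congruent} if $h(x)\equiv h(x')\pmod\lambda$ for all $h\in\T^S$, for some $S$. By the Chebotarev theorem this means that $\chi(\rho_x(\gamma))\equiv\chi(\rho_{x'}(\gamma))$ for all $\chi\in R$ and $\gamma\in\Gamma$.

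\begin{definition}
An \emph{integral trace function} on a congruence class is a function
\[
f(x)=P\big(\chi_1(\rho_x(\gamma_1))-a_1,\dots,\chi_k(\rho_x(\gamma_k))-a_k\big).
\]
Here $P\in\OO[[X_1,\dots,X_k]]$, $\chi_i\in R$, $\gamma_i\in\Gamma$, and $a_i\in\OO$ lifts the common residue of the $\chi_i(\rho_x(\gamma_i))$. A \emph{trace function} is a scalar multiple of such a function.
\end{definition}

Trace functions form a ring that contains all polynomials in the $\chi(\rho_x(\gamma))$. Their values depend only on the Hecke eigenvalues of $x$. On the residue disc of an integral point of a family they are given by power series.

\section{Eisenstein series}

In this section we attach to each level a measure with integral moments, and we compute how it changes at an Iwahori place.

\subsection{An inner product relation}

Fix a Haar measure on $G(\A)$. On $K$-invariant functions on $G(F)\backslash G(\A)$, the functional $\Wh$ is a finite linear combination of evaluations with coefficients in $\Z[1/p,\mu_p]$. This is because $U(\A)$ is a union of pro-$p$ groups. Hence there is a compactly supported $K$-invariant function $P_K$, with values in $\Z[1/p,\mu_p]\subset\Lambda$, such that
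\[
\langle\varphi,P_K\rangle=\vol(K)\,\Wh(\varphi)
\]
for all $K$-invariant $\varphi$. This is the Whittaker Poincar\'e series. For $K'\subset K$ the definition gives
\begin{equation}\label{eq:trace}
P_K=\sum_{k\in K/K'}kP_{K'}.
\end{equation}

We use the spectral decomposition in the following form (\cite{Har}; \cite{MW}, IV.1 and VI.2, together with Fourier analysis on the center). There is a set of families, with constants $c_\xi>0$, such that only finitely many of them have $K$-fixed vectors for a given $K$, and
\[
\langle\varphi,\varphi'\rangle=\sum_\xi c_\xi\int_{Z_\xi^1}\sum_e\langle\varphi,E(e,t)\rangle\overline{\langle\varphi',E(e,t)\rangle}\,dt
\]
for compactly supported $K$-invariant $\varphi,\varphi'$. Here $e$ runs over an orthonormal basis of $I(\xi,1)^K$. The Eisenstein series $E(e,t)$ are rational in $t$ and regular on $Z_\xi^1$. Every $\pi$ occurs up to isomorphism and unitary unramified twist.

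Put
\[
m_{\xi,K}(t)=c_\xi\vol(K)\sum_e|\Wh(E(e,t))|^2\qquad(t\in Z_\xi^1).
\]
This is the restriction of a rational function on $Z_\xi$. We say $\xi$ is \emph{generic of level $K$} if $m_{\xi,K}\neq0$. A \emph{generic point} (of level $K$) is an integral point of such a family.

If $\pi$ is cuspidal and globally generic, then for a suitable $\psi$ the family $(M,\pi)$ is generic of some level. Indeed, $\Wh(E(e,t))$ unfolds to a product of Jacquet integrals, and these do not vanish identically (\cite{Sha}, Chapters 3 and 7; \cite{Lom}).

For a measure on $Z^1_\xi$, let $(\cdot)_*$ denote its image in $\prod_{w\notin S}(\hT/W)(\C)$ under the Satake parameters. Define
\[
\mu_K=\sum_\xi(m_{\xi,K}\,dt)_* .
\]
Taking $\varphi=hP_K$ and $\varphi'=P_K$ above, we arrive at the following relation.

\begin{theorem}\label{thm:integral}
For all $h\in\T^S$ one has $\int h\,d\mu_K=\Wh(hP_K)\in\Lambda$.
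\end{theorem}

\subsection{Change of level}

Let $v\notin S$. Choose an element of the adjoint torus over $F_v$ on which every simple root of $G$ has valuation $-1$, and let $K_v'$ be the conjugate of $G(\OO_v)$ by it. The restriction of $\psi_v$ to $U\cap K_v'$ is then inflated from a generic character $\overline\psi$ of $U(k_v)$. Let $J_v\subset K_v'$ be the inverse image of the opposite Borel subgroup of $G(k_v)$. This is an Iwahori subgroup, placed relative to $\psi_v$ as in \cite{ChS}. For $s\in\hT(\C)$ set
\[
\EE_v(s)=\prod_{\alpha\in\Phi}(1-q_v^{-1}\alpha(s)),\qquad
b_v=[G(\OO_v):I_v]=\sum_{\omega\in W}q_v^{\,\mathrm{length}(\omega)} .
\]

\begin{proposition}\label{prop:level}
Let $K'=K^vJ_v$. There is a constant $C_v\in b_v\,q_v^{\Z}$ with the following property. If $\xi$ has Iwahori-fixed vectors at $v$ and $s_v(\xi,1)\in\hT^1$, then
\[
m_{\xi,K'}(t)=\frac{C_v}{\EE_v(s_v(\xi,t))}\,m_{\xi,K}(t)\qquad(t\in Z^1_\xi).
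\]
\end{proposition}

\begin{proof}
Put $s=s_v(\xi,t)$. The component of $I(\xi,t)$ at $v$ is an orthogonal summand of the unitary unramified principal series $I(s)$. The Whittaker functionals on $I(s)$ are the multiples of the Jacquet integral
\[
j(\varphi)=\int_{U(F_v)}\varphi(\omega_0\mathbf n)\psi_v^{-1}(\mathbf n)\,d\mathbf n,
\]
where $\omega_0$ is the longest Weyl element. So $\Wh\circ E$, extended by zero on the complementary summand, is the tensor product of $j$ with a functional away from $v$. It remains to compare the norms of $j$ on the vectors fixed by $G(\OO_v)$ and by $J_v$. We use $\|\varphi\|^2=\int|\varphi(\omega_0\mathbf n)|^2d\mathbf n$ with $\vol U(\OO_v)=1$. The norm of $j$ does not depend on the representative of $\omega_0$. Put $\nu=|\Phi|/2$.

The normalized spherical vector has squared norm $b_vq_v^{-\nu}$, and by \cite{CS} the value of $|j|^2$ on it is $\EE_v(s)$. The first squared norm is therefore $\EE_v(s)q_v^{\nu}/b_v$.

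For the second, take $\omega_0\in K'_v$. Let $K_v'^{+}$ be the first congruence subgroup of $K_v'$ and put $\kappa=\vol(U\cap K_v'^{+})\in q_v^\Z$. The $K_v'^{+}$-fixed vectors are the functions on the flag variety of $G(k_v)$, which has $b_v$ points. On them $\|\cdot\|^2$ is $\kappa$ times the squared counting norm. Let $\delta$ be the characteristic function of the point $\omega_0$. It is fixed by $J_v$, and $j(\delta)=\kappa$.

Since $j$ is $\overline\psi$-equivariant, it factors through the unique generic constituent of this space, the Steinberg representation of dimension $q_v^\nu$. The $J_v$-fixed vectors in that constituent form a line, spanned by the projection $\delta'$ of $\delta$. As $G(k_v)$ is transitive on flags, $\|\delta'\|^2=\kappa q_v^\nu/b_v$. The second squared norm is thus $\kappa b_vq_v^{-\nu}$. Since $\vol(K')=\vol(K)/b_v$, the formula holds with $C_v=\kappa q_v^{-2\nu}b_v$.
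\end{proof}

\section{Two Hecke operators}

We construct one operator that isolates a family, at a cost independent of any later change of level, and another that annihilates prescribed families.

\subsection{Isolating a family}

\begin{proposition}\label{prop:isolate}
Let $x_0$ be a generic point of level $K$ and let $f$ be a trace function with $f(x_0)\neq0$. There are a family $\xi$ generic of level $K$, a point $x$ of $\xi$ congruent to $x_0$, an element $g\in B_\xi$ and a finite set $S_1\supset S$ such that:
\begin{enumerate}
\item $f(x)g(x)\neq0$;
\item for each $b\in B_\xi$ there is $h_b\in\bigotimes_{w\in S_1\setminus S}\T_w$ with $h_b\,\mu_K=(bg\,dt)_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi_1,\dots,\xi_k$ be the generic families of level $K$. Write $Z_i=Z_{\xi_i}$ and let $\p_i$ be the kernel of $\T^S\otimes_\Lambda\C\to\C[Z_i]$. Number the families so that $\p_1$ is minimal among the $\p_i$ and vanishes at $x_0$. Take $\xi=\xi_1$ and let $A=(\T^S\otimes_\Lambda\C)/\p_1$. Fix $w\notin S$. Then $\C[Z_1]$ is finite over $\T_w\otimes_\Lambda\C$, so $A$ is finitely generated and $Z_1\to\Spec A$ is finite and surjective. In particular some point of $\xi$ has the same eigenvalues as $x_0$. That point is integral.

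Call an isomorphism $Z_i\to Z_j$ an \emph{equivalence} if it preserves all Satake parameters outside $S$ and has the form $t\mapsto c\,\omega(t)$, with $c\in Z_j$ and $\omega\in W$. Suppose $\p_i=\p_1$, and consider an irreducible component of $Z_i\times_{\Spec A}Z_1$ that dominates $\Spec A$. It surjects onto both factors. On it the equality of Satake parameters at $w$ holds with a fixed $\omega\in W$. Hence $(t'/\omega(t))^{\deg w}$ is constant on it, and so is $t'/\omega(t)$. The component is therefore the graph of an equivalence. It follows that $Z_i$ is equivalent to $Z_1$. It also follows that the self-equivalences of $Z_1$ form a finite group $\Omega$, and that $\C(Z_1)^\Omega$ is the fraction field of $A$.

We claim that equivalences $Z_i\to Z_1$ preserve the compact tori. By unitarity the Satake parameters satisfy $s^*=s$ in $\hT/W$ on $Z_i^1$. By analytic continuation they satisfy $s(t^*)=s(t)^*$ on $Z_i$. So if $t\mapsto c\,\omega(t)$ is an equivalence, then so is $t\mapsto c^*\omega(t)$. Translation by $c\overline c$ then lies in the finite group $\Omega$, which forces $c\in Z_1^1$.

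Consequently the families with $\p_i=\p_1$ together contribute $(m\,dt)_*$ to $\mu_K$, for a rational function $m$ on $Z_1$. We may take $m$ to be $\Omega$-invariant. It is non-zero, because all the densities are non-negative. By minimality there is $h_0\notin\p_1$ lying in every $\p_i\neq\p_1$.

Let $b_1,\dots,b_e$ generate $B_\xi$ over $\T_w$, and let $b_j^\natural$ be the $\Omega$-average of $b_j$. Choose $0\neq a\in A$ such that $ab_j^\natural/m\in A$ for all $j$. Put $g=ah_0$, and let $h_{b_j}$ be $h_0$ times a lift of $ab_j^\natural/m$. Then
\[
h_{b_j}\mu_K=(b_j^\natural g\,dt)_*=(b_jg\,dt)_* .
\]
After multiplying $g$ and the $h_{b_j}$ by one power of $\ell$, we have $g\in B_\xi$ and $h_{b_j}\in\T^S$. Taking $\T_w$-linear combinations gives (2). Finally, $f$ and $g$ are non-zero power series on the residue disc of the point of $\xi$ found above. Some point $x$ of that disc therefore satisfies (1).
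\end{proof}

\subsection{Annihilating families}

\begin{proposition}\label{prop:kill}
Let $x$ be an integral point and $\xi_1,\dots,\xi_k$ families, all unramified outside $S$. Let $f$ be an integral trace function that vanishes at every point of every $\xi_i$ congruent to $x$. Then there is $h\in\T^S$ which vanishes identically on each $\xi_i$ and satisfies $\ord h(x)=\ord f(x)$.
\end{proposition}

\begin{proof}
Fix $w\notin S$. Suppose $\xi_i$ has no integral point. Then the coset $s_wZ_{\xi_i}$ does not meet $\hT(\Lambda)$, so some character $m$ of $\hT/Z_{\xi_i}$ has $\ord m(s_w)<0$. The element
\[
\prod_{\omega\in W}\big(1-m(s_w)^{-1}\,\omega m\big)\in\T_w
\]
vanishes on $\xi_i$ and is a unit at $x$. We may therefore assume that every $\xi_i$ has an integral point.

Choose $\OO$ over which $f$, $\rho_x$ and the parameter of an integral point of each $\xi_i$ are defined. Let $B_i$ be the corresponding $\OO$-form of $B_{\xi_i}$. Let $A$ be the image of the Hecke algebra over $\OO$ in $C=\OO\times\prod B_i$. As $C$ is finite over the Hecke algebra at $w$, the ring $A$ is Noetherian and $C$ is finite over $A$. Complete at the maximal ideal of $A$ given by the reduction of $x$. Then $\widehat A$ is a closed subring of $\widehat C=\OO\times\prod\widehat B_i$.

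For $\chi\in R$, the values $\chi(\rho(\gamma))$ at $x$ and along the families define a continuous map $\Gamma\to\widehat C$. It sends Frobenius elements outside $S$ into $A$, so it has image in $\widehat A$. Hence $f$ defines an element of $\widehat A$.

Each $\widehat B_i$ is a finite, possibly empty, product of power series rings, and its $\Lambda$-points are points of $\xi_i$ congruent to $x$. So $f$ maps to zero in $\prod\widehat B_i$. By flatness of completion $f\in\mathfrak a\widehat A$, where $\mathfrak a=\ker(A\to\prod B_i)$. Evaluating at $x$ gives $h\in\mathfrak a$ with $h(x)=f(x)$.
\end{proof}

\section{Generalities on monodromy groups}

Here we show that a single sufficiently regular element makes a monodromy group visible to traces, and that it forces purity.

For a closed symmetric subset $\Psi\subset\Phi$, let $D_\Psi\subset\hG(\C)$ be the group generated by the root subgroups in $\Psi$. Put $H_\Psi=\hT D_\Psi$, with Lie algebra $\fh_\Psi$.

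Suppose $\mathcal G\subset\hG(\C)$ is reductive, possibly disconnected, and $[\mathcal G^\circ,\mathcal G^\circ]=D_\Psi$. The identity component of $\mathcal G/D_\Psi$ is a torus. So $\mathcal G/D_\Psi$ is the Zariski closure of an increasing union of finite subgroups of $N_{\hG}(D_\Psi)/D_\Psi$. There are only finitely many $\Psi$. By Jordan's theorem there is thus an integer $N_1\geq1$, depending only on $\hG$, such that $N_1$-th powers commute in every such $\mathcal G/D_\Psi$. Put $N=N_1|W|$.

\begin{definition}
An element $y\in\hT(\C)$ is \emph{very regular} if the numbers $\alpha(y)^N$, for $\alpha\in\Phi\cup\{0\}$, are pairwise distinct.
\end{definition}

An element of $\hG(\C)$ whose semisimple part is very regular is itself semisimple. For very regular $y$, the projectors $e_\alpha$ of $\fg$ onto $\fg_\alpha$ and $e_0$ onto $\ft$ are polynomials in $\Ad y$.

\begin{lemma}\label{lem:group}
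Let $\mathcal G\subset\hG(\C)$ be a reductive subgroup containing a very regular element $y$.
\begin{enumerate}
\item We have $[\mathcal G^\circ,\mathcal G^\circ]=D_\Psi$ for some $\Psi$.
\item For all $a\in\mathcal G$ we have $a^N\in H_\Psi$. In particular $\mathcal G^\circ\subset H_\Psi$.
\item A root $\alpha$ lies in $\Psi$ if and only if $\Tr(e_\alpha\Ad(a)^Ne_0\Ad(b)^N)$ is not identically zero for $a,b\in\mathcal G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Lie algebra $\fd$ of $[\mathcal G^\circ,\mathcal G^\circ]$ is stable under $y$. So it is the sum of $\fd\cap\ft$ and some root spaces. As $\fd$ is semisimple, (1) follows.

Let $\fc$ be the centralizer of $\fd$ in $\fg$. The group $\mathcal G/D_\Psi$ acts on $\fc$, and the fixed space of $y^{N_1}$ is $\fc\cap\ft$. Since $a^{N_1}$ commutes with $y^{N_1}$ on $\fc$, it preserves $\fd\oplus(\fc\cap\ft)=\fh_\Psi$. The order of $N_{\hG}(H_\Psi)/H_\Psi$ divides $|W|$, and (2) follows.

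If $\alpha\notin\Psi$, then $e_\alpha\Ad(a)^Ne_0=0$ by (2). If $\alpha\in\Psi$, take root vectors $X_{\pm\alpha}$ belonging to an $\mathfrak{sl}_2$-triple. For $a=\exp(X_\alpha/N)$ and $b=\exp(X_{-\alpha}/N)$ the trace equals $2$.
\end{proof}

Suppose $x$ is an integral point and $\rho_x(\sigma)$ is conjugate to $y$ for a given $\sigma\in\Gamma$. We conjugate so that $\rho_x(\sigma)=y$, and we write $\Psi_x$ for the subset attached to the Zariski closure of $\rho_x(\Gamma)$. By (3), it does not depend on the conjugation used.

\begin{lemma}\label{lem:pure}
Let $x=(\xi,t)$ with $t\in Z_\xi^1$. Suppose that $\rho_x(\sigma)$ is conjugate to a very regular element for some $\sigma$ of degree $0$. Then at every place $w$ where $\rho_x$ is unramified, the semisimple part of $\rho_x(\Frob_w)$ is conjugate into $\hT^1$.
\end{lemma}

\begin{proof}
We may assume $\rho_x(\sigma)\in\hT$. Use Theorem \ref{thm:weights} to decompose $\Ad\rho_x=\bigoplus\fg^a$ according to weights. By unitarity, the eigenvalues of $\Frob_w$ are stable under $z\mapsto\overline z^{-1}$ for almost all $w$. On the eigenvalues of weight $a$ this map is multiplication by $q_w^{-a}$. By the Chebotarev theorem, $\fg^{-a}$ is therefore the twist of $\fg^a$ by $(q^{-a})^{\deg}$. (To apply that theorem to $W_F$, separate the constituents by the $\ell$-adic valuations of their Frobenius eigenvalues and twist them to representations of $\Gamma$.)

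So $\sigma$ has the same eigenvalues on $\fg^a$ and $\fg^{-a}$. Its eigenvalues other than $1$ are simple on $\fg$, whence $\fg^a\subset\ft$ for $a\neq0$. Since $[\fg^a,\fg^b]\subset\fg^{a+b}$, the elements of such a $\fg^a$ are ad-nilpotent, and so they are central. But the center has weight $0$. Thus $\fg=\fg^0$. The image of $\rho_x$ in $\hG/\hG_{\mathrm{der}}$ is also unitary, because it corresponds to the central character.
\end{proof}

\section{The congruence}

We now construct the congruence, in two steps.

\subsection{Congruent to a point with very regular inertia}

\begin{proposition}\label{prop:regular}
Let $x_0$ be a generic point and $f$ a trace function with $f(x_0)\neq0$. There are a place $u$, outside any given finite set, an inertia element $\sigma$ at $u$, and a point $x'$ congruent to $x_0$ such that:
\begin{enumerate}
\item $x'$ is generic of a level $K'$ with $K'_u=I_u^+$;
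\item $f(x')\neq0$, and $\rho_{x'}(\sigma)$ is conjugate to a very regular element.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $f$ is integral. Let $K$ be a level of $x_0$ and take $\xi,x,g,S_1$ from Proposition \ref{prop:isolate}. Put $c=\ord(f(x)g(x))$.

Choose a cocharacter $\eta$ of $\hT$ whose pairings with the elements of $\Phi\cup\{0\}$ are distinct. There is $k\geq0$ such that $\eta(\zeta)$ is very regular for every $\ell$-power root of unity $\zeta$ with $\zeta^{\ell^k}\neq1$. Take $n>k+c$ and a place $u\notin S_1$ with $q_u\equiv1\pmod{\ell^n}$. Put $K'=K^uI_u^+$ and $\Delta=I_u/I_u^+=T(k_u)$.

Let $\sigma$ be an inertia element at $u$ corresponding to a generator of $k_u^\times$. Evaluating parameters at $\sigma$ identifies the characters of $\Delta$ with $\hT[q_u-1]$. For $\zeta\in\mu_{\ell^n}$ the character corresponding to $\eta(\zeta)$ is $\delta\mapsto\zeta^{m(\delta)}$, where the integers $m(\delta)\geq0$ do not depend on $\zeta$.

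Suppose there is no $x'$ as required. Proposition \ref{prop:kill} then gives $h\in\T^{S\cup\{u\}}$, with $\ord h(x)=\ord f(x)$, that vanishes on every generic family of level $K'$ on which the image of $\sigma$ is very regular. Consider
\[
\theta(X)=\sum_{\delta\in\Delta}X^{m(\delta)}\,\delta hP_{K'} ,
\]
a polynomial whose coefficients are $\Lambda$-valued functions.

Let $\zeta\in\mu_{\ell^n}\setminus\mu_{\ell^k}$. The function $\theta(\zeta)$ is an $I_u$-eigenvector for the character corresponding to $\eta(\zeta)^{-1}$. If it pairs non-trivially with an Eisenstein series of some family, then $h$ does not vanish on that family, and the family is generic of level $K'$. By Corollary \ref{cor:local}, the image of $\sigma$ on that family is very regular. This contradicts the choice of $h$. Hence $\theta(\zeta)=0$.

It follows that $\theta(X)$ is divisible by $(X^{\ell^n}-1)/(X^{\ell^k}-1)$, and so $\theta(1)$ is divisible by $\ell^{n-k}$. By Equation \ref{eq:trace} the same is true of $hP_K$. Therefore
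\[
\int_{Z_\xi^1}hbg\,dt=\Wh(h_bhP_K)\in\ell^{n-k}\Lambda\qquad(b\in B_\xi).
\]
Equation \ref{eq:dual} gives $hg\in\ell^{n-k}B_\xi$. Evaluating at $x$ yields $c\geq n-k$, a contradiction.
\end{proof}

\subsection{Congruent to a cusp form with full monodromy}

The next lemma extracts a denominator from the continuous spectrum.

\begin{lemma}\label{lem:poisson}
Let $x$ be an integral point of $\xi$. Let $Y\in B_\xi^\times$ be a non-constant monomial times a unit of $\Lambda$, with $|Y|=1$ on $Z_\xi^1$. Let $Q\in\Lambda$ be a rational number with $0<Q<1$, and suppose that $Y(x)\equiv Q\equiv1\pmod{\ell^n}$ with $n\geq1$. If $k\in\C[Z_\xi]$ satisfies
\[
\int_{Z_\xi^1}\frac{kb}{(1-QY)(1-QY^{-1})}\,dt\in\Lambda\qquad\text{for all }b\in B_\xi,
\]
then $\ord k(x)\geq n$.
\end{lemma}

\begin{proof}
Taking $b$ divisible by the denominator shows that $k\in B_\xi$. Write $k=\sum k_j(Y)b_j$, where $k_j\in\Lambda[Y^{\pm1}]$ and the $b_j$ belong to a monomial basis of $B_\xi$ over $\Lambda[Y^{\pm1}]$. On $Z_\xi^1$ we have
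\[
\frac1{(1-QY)(1-QY^{-1})}=\frac1{1-Q^2}\sum_{i\in\Z}Q^{|i|}Y^i .
\]
For $b=b_j^{-1}Y^e$ with $e$ large, the integral is therefore $Q^ek_j(Q)/(1-Q^2)$. Hence $k_j(Y(x))\equiv k_j(Q)\equiv0\pmod{\ell^n}$ for every $j$.
\end{proof}

Let $x_0$ be a generic point and $f$ a trace function with $f(x_0)\neq0$. Take $u$, $\sigma$ and the very regular element $y$ given by Proposition \ref{prop:regular}. Let $\mathcal X$ be the set of points congruent to $x_0$ that are generic of some level $K$ with $K_u=I_u^+$. We modify $f$ twice, multiplying it each time by a trace function.

By Corollary \ref{cor:local}, the semisimple part of $\rho_x(\sigma)$ lies in finitely many conjugacy classes as $x$ runs over $\mathcal X$. Multiply $f$ by a class function of $\rho_x(\sigma)$ that vanishes on all of these except the class of $y$. Now $\Psi_x$ is defined for every $x\in\mathcal X$ with $f(x)\neq0$, and such points exist. Among them choose one for which $\Psi=\Psi_x$ is maximal.

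For each $\alpha\in\Psi$, Lemma \ref{lem:group}(3) gives $\gamma,\gamma'\in\Gamma$ such that
\[
\Tr\big(e_\alpha\Ad\rho(\gamma)^Ne_0\Ad\rho(\gamma')^N\big)
\]
is non-zero at the chosen point. Writing $e_\alpha$ and $e_0$ as fixed polynomials in $\Ad\rho(\sigma)$ makes this a trace function. Multiply $f$ by these functions, and by a power of $\ell$ to make it integral. By the same lemma and the maximality of $\Psi$, the function $f$ is not identically zero on $\mathcal X$, and
\begin{equation}\label{eq:stratum}
x\in\mathcal X,\ f(x)\neq0\quad\Longrightarrow\quad\rho_x(\sigma)\sim y\ \text{ and }\ \Psi_x=\Psi .
\end{equation}

We will show that $\Psi=\Phi$. Suppose not.

Apply Proposition \ref{prop:isolate} to a point of $\mathcal X$ at which $f\neq0$. We obtain a level $K$ with $K_u=I_u^+$, a family $\xi=(M,\pi)$, a point $x=(\xi,t_1)\in\mathcal X$, and $g$ and $S_1$. Conjugate $\rho_x$, together with $\hM$ and $Z_\xi$, so that $\rho_x(\sigma)=y$. Then $Z_\xi$ centralizes $y$, so we still have $Z_\xi\subset\hT\subset\hM$. The set $\Phi_M$ of roots of $\hM$ contains $\Psi$. All of these data are now fixed, and the constants $c_i$ below depend only on them.

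Let $n>1+\ord|W|$. Choose a place $v\notin S_1$, with a Frobenius element $\phi\in\Gamma$, such that
\begin{itemize}
\item $q_v\equiv1\pmod{\ell^n}$;
\item $\rho_x(\phi)\in H_\Psi$;
\item the eigenvalues of $\Ad\rho_x(\phi)$ are congruent to $1$ modulo $\ell^n$.
\end{itemize}
By Lemma \ref{lem:group}(2), all three conditions hold when $v$ splits completely in a suitable finite extension of $F$.

Let $s\in\hT$ be $H_\Psi$-conjugate to the semisimple part of $\rho_x(\phi)$. Since $H_\Psi$ commutes with $Z_\xi$, we may take $s_v(\xi,t)=s\,(t/t_1)^{\deg v}$. By Lemma \ref{lem:pure} this lies in $\hT^1$ for $t\in Z_\xi^1$. Put
\[
E_\alpha(t)=1-q_v^{-1}\alpha(s_v(\xi,t))\in B_\xi .
\]
Then $\ord E_\alpha(x)\geq n$ for all $\alpha\in\Phi$. For $\alpha\in\Phi_M$, the function $E_\alpha$ is a non-zero constant.

Our first task is to remove the families that are new at $v$. Let $r=\dim\hT$ and $e_\fh=e_0+\sum_{\alpha\in\Psi}e_\alpha$, again written as a polynomial in $\Ad\rho(\sigma)$. By Newton's identities there is a polynomial $f_v$ in $q_v$ and the trace functions $\Tr(e_\fh\Ad\rho(\phi)^{Nj})-r$, for $1\leq j\leq|\Psi|$, such that
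\[
f_v(x')=\frac{\det\big(q_v^N-\Ad\rho_{x'}(\phi)^N\mid\fh_\Psi\big)}{(q_v^N-1)^r}
\]
whenever $\rho_{x'}(\sigma)=y$ and $\Psi_{x'}=\Psi$. Here we use that $\rho_{x'}(\phi)^N\in H_\Psi$. There is an integer $c_1$, independent of $v$, for which $\ell^{c_1}f_v$ is integral.

Let $K'=K^vJ_v$. Let $\mathcal N$ be the finite set of families $\xi'$ that are generic of level $K$ or $K'$ and have $s_v(\xi',1)\notin\hT^1$. We claim that $ff_v$ vanishes at every point $x'$ of such a family that is congruent to $x$.

Indeed, suppose $f(x')\neq0$, so that Equation \ref{eq:stratum} applies to $x'$. By Lemma \ref{lem:pure}, the parameter of $(\xi',1)$ is ramified at $v$, and hence so is $\rho_{x'}$. By Corollary \ref{cor:local}, inertia at $v$ acts unipotently. Its logarithm gives a non-zero nilpotent $X\in\fh_\Psi$ with $\Ad\rho_{x'}(\phi)X=q_v^{\pm1}X$. The eigenvalues of an element of $H_\Psi$ on $\fh_\Psi$ are stable under inversion. So $f_v(x')=0$, as claimed.

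Proposition \ref{prop:kill} now provides $h\in\T^{S\cup\{v\}}$ that vanishes on $\mathcal N$ and has $\ord h(x)=c_1+\ord f(x)+\ord f_v(x)$. We have $f_v(x)=\prod_{\alpha\in\Psi}(q_v^N-\alpha(s)^N)$. Moreover $\ord(1-z^N)=\ord N+\ord(1-z)$ whenever $\ord(1-z)\geq2$. Hence
\begin{equation}\label{eq:upper}
\ord h(x)=c_2+\sum_{\alpha\in\Psi}\ord E_\alpha(x),\qquad c_2=c_1+\ord f(x)+|\Psi|\ord N .
\end{equation}

Our second task is to bound $\ord h(x)$ from below. Proposition \ref{prop:level} applies to every family that contributes to $h\mu_K$ or to $h\mu_{K'}$. Combining it with Theorem \ref{thm:integral} and Proposition \ref{prop:isolate}, we find
\begin{equation}\label{eq:key}
C_v\int_{Z_\xi^1}\frac{hbg}{\prod_{\alpha\in\Phi}E_\alpha}\,dt
=C_v\int\frac{hh_b}{\EE_v}\,d\mu_K=\int hh_b\,d\mu_{K'}\in\Lambda
\end{equation}
for all $b\in B_\xi$. Put
\[
k=C_v\,hg\prod_{\alpha\in\Phi_M}E_\alpha^{-1}\in\C[Z_\xi].
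\]

If $M=G$, then Equations \ref{eq:dual} and \ref{eq:key} give $\ord k(x)\geq0$. In this case $\Phi_M$ contains a root outside $\Psi$.

If $M\neq G$, choose $\beta\in\Phi\setminus\Phi_M$. In Equation \ref{eq:key}, replace $b$ by its product with all the $E_\alpha$ for which $\alpha\notin\Phi_M\cup\{\pm\beta\}$. Lemma \ref{lem:poisson}, with $Y=\beta(s_v(\xi,t))$ and $Q=q_v^{-1}$, then gives $\ord k(x)\geq n$.

Since $b_v\equiv|W|\pmod{\ell^n}$, we have $\ord C_v=\ord|W|$. So in both cases
\begin{equation}\label{eq:lower}
\ord h(x)\geq n-c_3+\sum_{\alpha\in\Psi}\ord E_\alpha(x),\qquad c_3=\ord|W|+\ord g(x).
\end{equation}
The sums in Equations \ref{eq:upper} and \ref{eq:lower} are finite and equal, so $n\leq c_2+c_3$. This is absurd, as $n$ may be arbitrarily large. Therefore $\Psi=\Phi$.

Now take any $x=(\xi,t)\in\mathcal X$ with $f(x)\neq0$. The Zariski closure of $\rho_x(\Gamma)$ contains $\hG_{\mathrm{der}}$. The Levi subgroup carrying the cuspidal support of $\xi$ must then be $G$. So $x$ is a $\psi$-generic cuspidal representation of $G(\A)$.

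Finally we move $t$ within its residue disc. The values of $t$ for which the image of $\rho_x$ in the torus $\hG/\hG_{\mathrm{der}}$ is not dense lie in countably many proper subvarieties of $Z_\xi$. We can avoid these subvarieties as well as the zeros of $f$. This completes the proof of the following theorem.

\begin{theorem}\label{thm:congruence}
Let $G$ be a split connected reductive group over $F$ and let $\ell\neq p$. Let $x_0$ be a generic point. For example, $x_0$ may be induced from a globally generic cuspidal representation, with integral eigenvalues, of any Levi subgroup of $G$, including $G$ itself. Then there is a globally generic cuspidal representation $\Pi$ of $G(\A)$, congruent to $x_0$, such that $\rho_\Pi$ has Zariski dense image in $\hG$.

Given a trace function $f$ with $f(x_0)\neq0$, we can arrange that $f(\Pi)\neq0$. We can also arrange that $\rho_\Pi$ is ramified at some place outside any given finite set.
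\end{theorem}

\section{Galois arguments}

For general $\hG$, congruent points need not have conjugate residual representations. In this section we use the freedom in the choice of $f$ to control $\rb_\Pi$ itself.

Let $\pi$ be a globally generic cuspidal representation of a standard Levi subgroup $M$. Let $\rho:\Gamma\to\hM(\OO)$ be a continuous representation that is unramified and matches $\pi$ at almost all places. Assume that the Zariski closure of its image contains $\hM_{\mathrm{der}}$. Let $\rb:\Gamma\to\hG(\overline\F_\ell)$ be its semisimplified reduction. After twisting by a suitable $t\equiv1\pmod\lambda$, as at the end of the last section, we may assume that $\rho(\Gamma)$ is dense in $\hM$. For a suitable $\psi$, the representation $\pi$ defines a generic point $x_0$.

\begin{lemma}\label{lem:rigid}
Let $a_1,\dots,a_m$ generate a Zariski dense subgroup of $\hM(\C)$. Let $a'_1,\dots,a'_m\in\hG(\C)$ generate a subgroup with reductive Zariski closure. If every class function of every word takes the same value on the two tuples, then the tuples are conjugate in $\hG(\C)$.
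\end{lemma}

\begin{proof}
In a faithful representation of $\hG$ the tuples define isomorphic semisimple representations of the free group. Hence there is an algebraic embedding $\iota:\hM\to\hG$ with $\iota(a_i)=a_i'$. By density it preserves all class functions of $\hG$.

After conjugation we have $\iota(\hT)=\hT$. Each $\iota(t)$ is $W$-conjugate to $t$, and $\hT$ is irreducible, so $\iota|_{\hT}$ is an element of $W$. We may assume it is the identity. Then $\iota$ preserves the root spaces of $\hM$. After conjugation by $\hT$ it is the identity on the simple root spaces, and so it is the inclusion.
\end{proof}

\begin{proposition}\label{prop:separate}
There is a trace function $f$ with $f(x_0)\neq0$ such that $\rb_x$ is conjugate to $\rb$ for every point $x$ congruent to $x_0$ with $f(x)\neq0$.
\end{proposition}

\begin{proof}
Let $\Gamma_0=\ker\rb$. If $x$ is congruent to $x_0$, then $\rb_x(\Gamma_0)$ is a unipotent normal subgroup of a completely reducible subgroup of $\hG(\overline\F_\ell)$. It is completely reducible by \cite{Mar2}, and hence trivial. Choose $\gamma_1,\dots,\gamma_m\in\Gamma$ that generate $\Gamma/\Gamma_0$ and whose images under $\rho$ generate a dense subgroup of $\hM$. Each $\rb_x$ is then determined by its values on the $\gamma_i$.

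The ring $C=\OO[\hG^m]^{\hG}$ is finitely generated. Its points over an algebraically closed field are the conjugacy classes of completely reducible $m$-tuples (\cite{Ses}; \cite{BHKT}, \S3). Since $C\otimes_\OO C$ is Noetherian, we can choose finitely many class functions of words, $\chi_1,\dots,\chi_k\in C$, such that two points that agree on these agree on all class functions of words.

Let $z_0$ be the $\overline\F_\ell$-point given by $\rb$, and let $a_i\in\OO$ lift $\chi_i(z_0)$. A faithful representation $\hG\to\GL_d$ induces a finite map on the quotient varieties of $m$-tuples (\cite{Mar1}). So only finitely many points $z_0,\dots,z_e$ agree with $z_0$ on the $\chi_i$. Enlarge $\OO$ so that they are rational. By Nakayama's lemma, the completion $C_j$ of $C$ at $z_j$ is finite over $\OO[[X_1,\dots,X_k]]$ via $X_i\mapsto\chi_i-a_i$.

Let $\mathfrak a$ be the kernel of $\OO[[X_1,\dots,X_k]]\to\prod_{j\geq1}C_j$. Its elements define trace functions that vanish at $x$ whenever $\rb_x$ is not conjugate to $\rb$. Suppose that they all vanish at $x_0$. By lying over, evaluation at $x_0$ extends to a local homomorphism $C_j\to\Lambda$ for some $j\geq1$. By Lemma \ref{lem:rigid}, the resulting point of $C$ is that of the tuple $(\rho(\gamma_i))$. But that point reduces to $z_0\neq z_j$. So some $f\in\mathfrak a$ has $f(x_0)\neq0$.
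\end{proof}

Apply Theorem \ref{thm:congruence} with this $f$. We obtain $\Pi$ with $\rho_\Pi$ Zariski dense and $\rb_\Pi$ conjugate to $\rb$. It remains to choose the lattice.

Conjugate $\rho_\Pi$ into $\hG(\OO)$ so that its reduction lies in the parabolic subgroup attached to a cocharacter $\eta$ over $\OO$, with Levi projection equal to $\rb$. Each $\rho_\Pi(\gamma)$ then lies in the big cell. So it is a product $u^-au^+$, where $a$ centralizes $\eta$, the $u^\pm$ lie in the two unipotent radicals, and $u^-$ reduces to $1$. Conjugate by $\eta(z)$, where $z\in\lambda$ has sufficiently small positive valuation. Then $u^+$ and $u^-$ both become integral elements that reduce to $1$. The reduction of $\rho_\Pi$ is now exactly $\rb$.

If $\rb$ takes values in $\hT(\overline\F_\ell)$, we may start from $M=T$, with $\rho$ the Teichm\"uller lift of $\rb$ and $\pi$ the corresponding Hecke character. We have thus established our main result.

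\begin{theorem}\label{thm:final}
Let $F$ be a global function field of characteristic $p$, let $G$ be a split connected reductive group that is not a torus, and let $\ell\neq p$. Let $\rb:\Gamma\to\hG(\overline\F_\ell)$ be continuous and completely reducible. Suppose that one of the following holds.
\begin{enumerate}
\item The image of $\rb$ lies in a maximal torus; for instance, $\rb$ is trivial.
\item More generally, $\rb$ is the semisimplified reduction of the parameter of a globally generic cuspidal representation of a Levi subgroup $M$, and the Zariski closure of that parameter contains $\hM_{\mathrm{der}}$.
\end{enumerate}
Then there are infinitely many globally generic cuspidal representations $\Pi$ of $G(\A)$ such that $\rho_\Pi$ has Zariski dense image and is conjugate to a representation $\Gamma\to\hG(\OO)$ whose reduction is $\rb$. The ring $\OO$ may depend on $\Pi$.
\end{theorem}

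\section{Examples}

Take $G=E_8$, $\ell=2$ and any $F$ of odd characteristic. Theorem \ref{thm:final} gives generic cuspidal representations $\Pi$ of $E_8(\A)$ for which $\rho_\Pi(\Gamma)$ is Zariski dense in $E_8$ and lies in the kernel of reduction modulo $\lambda$. The image is a pro-$2$ group, so $\rho_\Pi$ is tamely ramified everywhere. For each representation $V$ of $E_8$ and each unramified place $w$, the corresponding Hecke eigenvalue satisfies
\[
\Tr\big(s_w(\Pi)\mid V\big)\equiv\dim V\pmod\lambda .
\]

For a cuspidal starting point, let $\pi$ be a generic cuspidal representation of $\mathrm{PGSp}_4(\A)$ whose parameter lies in $\mathrm{SL}_2\times\mathrm{SL}_2$, or in the symmetric cube $\mathrm{SL}_2$. Theorem \ref{thm:congruence} shows that for every $\ell\neq p$, the lift $\pi$ is congruent to a generic cuspidal representation whose monodromy group is all of $\mathrm{Sp}_4$. No hypothesis on the residual image of $\pi$ is needed.

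\begin{thebibliography}{BHKT}

\bibitem[BHKT]{BHKT} G.~B\"ockle, M.~Harris, C.~Khare and J.~Thorne, \emph{$\hG$-local systems on smooth projective curves are potentially automorphic}, Acta Math. \textbf{223} (2019).

\bibitem[Bro]{Bro} J.~Brown, \emph{Saito--Kurokawa lifts and applications to the Bloch--Kato conjecture}, Compos. Math. \textbf{143} (2007).

\bibitem[Car]{Car} H.~Carayol, \emph{Sur les repr\'esentations galoisiennes modulo $\ell$ attach\'ees aux formes modulaires}, Duke Math. J. \textbf{59} (1989).

\bibitem[CS]{CS} W.~Casselman and J.~Shalika, \emph{The unramified principal series of $p$-adic groups II: the Whittaker function}, Compos. Math. \textbf{41} (1980).

\bibitem[ChS]{ChS} K.~Y.~Chan and G.~Savin, \emph{Iwahori component of the Gelfand--Graev representation}, Math. Z. \textbf{288} (2018).

\bibitem[Del]{Del} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980).

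\bibitem[FKP]{FKP} N.~Fakhruddin, C.~Khare and S.~Patrikis, \emph{Lifting and automorphy of reducible mod $p$ Galois representations over global fields}, Invent. Math. \textbf{228} (2022).

\bibitem[GLo]{GLo} W.~T.~Gan and L.~Lomel\'{\i}, \emph{Globalization of supercuspidal representations over function fields and applications}, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem[GL]{GL} A.~Genestier and V.~Lafforgue, \emph{Chtoucas restreints pour les groupes r\'eductifs et param\'etrisation de Langlands locale}, arXiv:1709.00978.

\bibitem[HR]{HR} S.~Hamblen and R.~Ramakrishna, \emph{Deformations of certain reducible Galois representations II}, Amer. J. Math. \textbf{130} (2008).

\bibitem[Har]{Har} G.~Harder, \emph{Chevalley groups over function fields and automorphic forms}, Ann. of Math. \textbf{100} (1974).

\bibitem[KLS]{KLS} C.~Khare, M.~Larsen and G.~Savin, \emph{Functoriality and the inverse Galois problem}, Compos. Math. \textbf{144} (2008).

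\bibitem[LL]{LL} L.~Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. \textbf{147} (2002).

\bibitem[VL]{VL} V.~Lafforgue, \emph{Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem[Li1]{Lift1} \emph{Lifting mod $p$ Galois representations over global fields}, preprint, arXiv:2612.44356.

\bibitem[Li2]{Lift2} \emph{Lifting mod $p$ Galois representations over global fields with prescribed ramification}, preprint, arXiv:2612.37126.

\bibitem[Lom]{Lom} L.~Lomel\'{\i}, \emph{The Langlands--Shahidi method over function fields}, arXiv:1507.03625.

\bibitem[Ma1]{Mar1} B.~Martin, \emph{Reductive subgroups of reductive groups in nonzero characteristic}, J. Algebra \textbf{262} (2003).

\bibitem[Ma2]{Mar2} B.~Martin, \emph{A normal subgroup of a strongly reductive subgroup is strongly reductive}, J. Algebra \textbf{265} (2003).

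\bibitem[MW]{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. \textbf{113}, 1995.

\bibitem[MP]{MP} A.~Moy and G.~Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. \textbf{71} (1996).

\bibitem[Rib]{Rib} K.~Ribet, \emph{Congruence relations between modular forms}, Proc. ICM (Warsaw, 1983).

\bibitem[Sca]{Sca} F.~Scavia, \emph{The lifting problem for Galois representations of global fields}, arXiv:2611.17255.

\bibitem[Ses]{Ses} C.~S.~Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. \textbf{26} (1977).

\bibitem[Sha]{Sha} F.~Shahidi, \emph{Eisenstein series and automorphic $L$-functions}, AMS Colloq. Publ. \textbf{58}, 2010.

\bibitem[Sor]{Sor} C.~Sorensen, \emph{A generalization of level-raising congruences for algebraic modular forms}, Ann. Inst. Fourier \textbf{56} (2006).

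\bibitem[TW]{TW} R.~Taylor and A.~Wiles, \emph{Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. \textbf{141} (1995).

\bibitem[Wil]{Wil} A.~Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. \textbf{141} (1995).

\end{thebibliography}

\end{document}
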